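\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

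\title[Exponential bounds on multiplicities]{Exponential bounds on multiplicities of symmetric pairs of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a finite group $\Gamma$ embeds, modulo a normal subgroup of odd order, in $\GL_d$ over a field of characteristic different from $2$. We show that $\dim\rho^{\Gamma^\theta}\le C^d$ for all involutions $\theta$ and all irreducible complex representations $\rho$ of $\Gamma$, where $C$ is an absolute constant. This is optimal up to the value of $C$, and it determines the order of growth of the best bound in a theorem of Aizenbud and Avni. We deduce it from a bound that holds for every finite group and is polynomial in an invariant of the Sylow $2$-subgroup.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper proves the following bound. The rank of an algebraic group always means its absolute rank, so $\GL_d$ has rank $d$.

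\begin{introtheorem}[see \S\ref{ssec:ded}]\label{thm:A}
There is an absolute constant $C$ with the following property. Given
\begin{itemize}
\item a field $k$ of characteristic different from $2$,
\item a connected linear algebraic group $\bG$ of rank $d$ over $k$,
\item a finite group $\Gamma$ and a normal subgroup $N\lhd\Gamma$ of odd order,
\item an embedding $\Gamma/N\hookrightarrow\bG(k)$,
\item an involution $\theta$ of $\Gamma$,
\item an irreducible complex representation $\rho$ of $\Gamma$,
\end{itemize}
we have $\dim\rho^{\Gamma^\theta}\le C^d$.
\end{introtheorem}

The multiplicity $3^d$ occurs over every field $\F_p$ with $p$ odd (see \S\ref{ssec:sharp}), so only the value of $C$ can be improved. For compact groups we obtain:

\begin{introcorollary}[see \S\ref{ssec:ded}]\label{cor:B}
With the same constant $C$, given
\begin{itemize}
\item a non-archimedean local field $F$ of odd residue characteristic,
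\item a connected linear algebraic group $\bG$ of rank $d$ over $F$,
\item a compact subgroup $K\subset\bG(F)$ with a continuous involution $\theta$,
\item a smooth irreducible representation $\rho$ of $K$,
\end{itemize}
we have $\dim\rho^{K^\theta}\le C^d$.
\end{introcorollary}

Both statements come from a theorem on arbitrary finite groups. If $P$ is a Sylow $2$-subgroup of $\Gamma$, put
\[
a(\Gamma)=\min\{[P:A^2] : A\le P\text{ is abelian}\},\qquad\text{where } A^2=\{x^2:x\in A\}.
\]
A character is called \emph{quadratic} if it is a homomorphism to $\{\pm1\}$, possibly the trivial one.

\begin{introtheorem}[see \S\ref{ssec:ded}]\label{thm:C}
There is an absolute constant $c$ such that
\[
\dim\Hom_{\Gamma^\theta}(\rho,\chi)\le a(\Gamma)^c
\]
for every finite group $\Gamma$, involution $\theta$ of $\Gamma$, irreducible representation $\rho$ of $\Gamma$, and quadratic character $\chi$ of $\Gamma^\theta$.
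\end{introtheorem}

\subsection{Background and motivation}
The number $\dim\rho^{\Gamma^\theta}$ is the multiplicity of $\rho$ in the functions on the symmetric space $\Gamma/\Gamma^\theta$. The closest earlier results are the following.
\begin{itemize}
\item For spherical spaces of reductive groups over finite fields, bounds independent of the field were proved by Aizenbud and Avni \cite{AA19} in type $A$ and by Shechter \cite{She} in general. The bound in \cite{She} has the order of the Weyl group as a factor, so it is superexponential in the rank.
\item Aizenbud and Avni \cite[Theorem A]{AA24} proved that $\dim\rho^{\Gamma^\theta}\le C^{fin}(d)$ when $p$ is odd, $N$ is a $p$-group, and $\Gamma/N\subset\GL_d(\F_p)$. Their function $C^{fin}$ comes from repeated use of the Larsen--Pink theorem and is not explicit. They point out that it is extremely large and that their method cannot make it reasonable.
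\item They deduce a bound for compact groups over totally ramified extensions of $\mathbb Q_p$. Dagan \cite{Dag} has applied their results to $p$-adic symmetric pairs.
\end{itemize}
Theorem \ref{thm:A} shows that the smallest possible function in \cite[Theorem A]{AA24} satisfies
\[
3^{\lfloor d/2\rfloor}\le C^{fin}(d)\le C^d .
\]
It also shows that the same upper bound holds over $\overline{\F_p}$, a case left open in \cite{AA24}.

\subsection{Sharpness}\label{ssec:sharp}
Let $p$ be odd and let $\theta$ be conjugation by $\operatorname{diag}(1,-1)$ on $\SL_2(\F_p)$. The fixed group is the diagonal torus, which has four orbits on $\mathbb P^1(\F_p)$. Hence the Steinberg representation has multiplicity $3$, and $\SL_2(\F_p)^d$ has a representation of multiplicity $3^d$. Since $a(\SL_2(\F_3)^d)=4^d$, Theorem \ref{thm:C} is also optimal up to the value of $c$.

The question of twisted multiplicities is raised in the introduction of \cite{AA24}. Some restriction on $\chi$ is necessary. Let $\Gamma$ be the Heisenberg group of odd order $p^{1+2m}$, and let $\theta$ act by $-1$ on $\F_p^{2m}$ and trivially on the center. Then $a(\Gamma)=1$ and $\Gamma^\theta$ is the center. A Schr\"odinger representation contains its central character $p^m$ times.

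\subsection{Sketch of the proof of Theorem \ref{thm:C}}
Put $n=\log_2a(\Gamma)$. We need a proof with a bounded number of steps that each lose a factor $2^{O(n)}$. Groups such as $S_n$ are too large to be discarded by their index. We use instead that they have only $2^{O(n)}$ orbits on pairs of involutions, which bounds the sum of the squares of the multiplicities.

We work with an invariant set of involutions $t$, in place of a single one. Given an irreducible representation $\tau$ of a normal subgroup, we sort the involutions that distinguish $\tau$ into types, in such a way that the type determines $\tau\circ t$. We then pass to the subgroup generated by the normal subgroup and one type. The loss is the number of types, whatever the index of this subgroup is.

This is done three times. For the maximal normal subgroup of odd order there is only one type; this step is taken from \cite{AA24}. For the product of the quasisimple components above it there are $2^{O(n)}$ types. The third step treats an abelian layer, which accounts for most of the field automorphisms and of the normal $2$-subgroup. The remaining quotient has $2^{O(n)}$ conjugacy classes, and we count pairs of involutions in it.

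We also need an exponential bound for the components of Lie type. As in \cite{She}, positivity reduces this to Deligne--Lusztig characters. We bound their multiplicities in mean square over a coset in the Weyl group. By a formula of Lusztig \cite{Lus90}, this is again a count of pairs of involutions.

\subsection{Limitations of the result}
\begin{itemize}
\item Unlike \cite{AA24}, we use the classification of finite simple groups.
\item We have not computed $C$ and $c$, and the proof will not give their best values.
\item If $r$ is the sectional $2$-rank of $\Gamma$, then $2^r\le a(\Gamma)$. We do not know whether $a(\Gamma)$ can be replaced by $2^r$ in Theorem \ref{thm:C}.
\end{itemize}

\subsection{Structure of the paper}
In \S\ref{sec:not} we restate Theorem \ref{thm:C} for sets of involutions. Group theoretic tools are collected in \S\ref{sec:prel}, and the counting arguments in \S\ref{sec:count}. Quasisimple groups are treated in \S\ref{sec:qs}, using the bound for finite reductive groups proved in Appendix \ref{app}. In \S\ref{sec:clif} we develop the Clifford theory for the different layers, and in \S\ref{sec:pf} we put them together.

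\section{Conventions, notations, and reformulation of the main result}\label{sec:not}

\subsection{Conventions}
\begin{itemize}
\item All constants implied by $O(\cdot)$ are absolute.
\item An involution of a group $G$ is an automorphism $t$ with $t^2=1$. We write $G^t$ for its fixed group, $x^t$ for $t(x)$, and $x^g$ for $g^{-1}xg$.
\item For a representation $\tau$, we put $\tau^t=\tau\circ t$ and denote the dual by $\tau^*$. The inner product of characters is $\ip\cdot\cdot$. The set of irreducible representations of $G$ lying over $\tau$ is $\Irr(G|\tau)$.
\item $k(G)$ is the number of conjugacy classes of $G$, $\Phi(G)$ is its Frattini subgroup, and $O_2(G)$ is its maximal normal $2$-subgroup.
\item A finite group $E$ is \emph{semisimple} if it is a central product of quasisimple groups, its \emph{components}. Its universal central extension is $\hat E=\prod\hat S_i$, where the $S_i$ are the simple quotients of the components. Automorphisms of $E$ lift uniquely to $\hat E$, and $H_1(\hat E,\Z)=H_2(\hat E,\Z)=0$.
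\end{itemize}

\subsection{Notations}
\begin{definition}
A \emph{symmetric datum} $(G,X,V)$ consists of
\begin{itemize}
\item a subgroup $G$ of index two in a finite group $\tilde G$,
\item a conjugation invariant set $X\subset\tilde G\smallsetminus G$ of elements of order two,
\item a representation $V=\bigoplus_{t\in X}V_t$ of $G$, where the $V_t$ are lines, $gV_t=V_{gtg^{-1}}$, and $G^t$ acts on $V_t$ by a quadratic character $\chi_t$.
\end{itemize}
\end{definition}

For $Y\subset X$ put $V_Y=\bigoplus_{t\in Y}V_t$. If $N\le G$ is normalized by $t\in X$ and $\tau\in\Irr(N)$, put
\[
m_t(\tau)=\dim\Hom_{N^t}(\tau,\chi_t).
\]
If $N$ is normal in $\tilde G$, put $X_\tau=\{t\in X: m_t(\tau)\ne0\}$. For an $N$-invariant subset $Y\subset X$, Frobenius reciprocity gives
\begin{equation}\label{eq:frob}
\ip{V_Y|_N}{\tau}=\sum_{t\in Y/N}m_t(\tau).
\end{equation}

\subsection{Reformulation of the main theorem}
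\begin{theorem}[main]\label{thm:main}
There is an absolute constant $c$ such that $\ip V\rho\le a(G)^c$ for every symmetric datum $(G,X,V)$ and every $\rho\in\Irr(G)$.
\end{theorem}

\section{Preliminaries on finite groups}\label{sec:prel}

\subsection{The invariant $a(G)$}
\begin{lemma}\label{lem:a}
Let $G$ be a finite group and $n=\log_2a(G)$.
\begin{enumerate}
\item A Sylow $2$-subgroup of $G$ has an abelian subgroup of index at most $2^n$ that is generated by at most $n$ elements.
\item If $H$ is a section of $G$, then $a(H)\le a(G)$. In particular, a section that is an elementary abelian $2$-group has order at most $a(G)$.
\item $a(G_1\times G_2)=a(G_1)a(G_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $[P:A^2]=[P:A]\,2^{d(A)}$, where $d(A)$ is the minimal number of generators of $A$. This gives (1). Neither factor increases when we intersect with a subgroup of $P$ or pass to a quotient, which gives (2). For (3), note that an abelian subgroup of $P_1\times P_2$ lies in the product of its two projections.
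\end{proof}

\begin{lemma}[{Chermak--Delgado, \cite[Theorem 1.41]{Isa08}}]\label{lem:CD}
A finite group with an abelian subgroup of index $m$ has a characteristic abelian subgroup of index at most $m^2$.
\end{lemma}

\subsection{Groups of odd order}
\begin{lemma}[{\cite[\S5]{AA24}}]\label{lem:odd}
Let $t$ be an involution of a group $\Omega$ of odd order.
\begin{enumerate}
\item $H^1(\langle t\rangle,\Omega)=1$. Hence $G^t\to(G/\Omega)^t$ is onto whenever $\Omega\lhd G$ and $t$ extends to an involution of $G$.
\item If $\tau\in\Irr(\Omega)$ and $\tau^{\Omega^t}\ne0$, then $\dim\tau^{\Omega^t}=1$ and $\tau^t\simeq\tau^*$.
\end{enumerate}
\end{lemma}

\subsection{Simple and semisimple groups}
\begin{lemma}\label{lem:simple}
Let $S$ be a non-abelian finite simple group and $n=\log_2a(S)\ge1$.
\begin{enumerate}
\item $|Z(\hat S)|=O(n)$.
\item $\Out(S)$ has a cyclic subgroup of index $O(n)$, and it has $O(n)$ elements of square one.
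\item Either $k(S)\le2^{O(n)}$, or $\hat S=\bG^F$ for a simply connected simple algebraic group $\bG$ of rank $O(n)$ in odd characteristic and a Steinberg endomorphism $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the classification, and we may ignore finitely many groups. The alternating group $A_m$ has an elementary abelian subgroup of order $4^{\lfloor m/4\rfloor}$ and at most $2^m$ classes. Its multiplier and outer automorphism group are bounded. So the claims hold for it.

Let $S$ be of Lie type, attached to an algebraic group of rank $\ell$. The relative Dynkin diagram is a tree with at least $\ell/2$ nodes. Choose at least $\ell/4$ of them that are pairwise non-adjacent. Their reflections generate an elementary abelian subgroup of the relative Weyl group, which is a section of $S$. Hence $\ell\le4n$.

By \cite[Theorem 2.5.12 and \S6.1]{GLS}, with finitely many exceptions $\hat S$ is the group of simply connected type, and its center has order at most $\ell+1$. Moreover, $\Out(S)$ is a semidirect product of a normal subgroup of order at most $\ell+1$ with the direct product of a cyclic group and a group of order at most $6$. This gives (1), (2), and (3) in odd characteristic.

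In characteristic $2$, let $q$ be the field parameter of $S$. The root subgroups at the chosen nodes generate their direct product, and each contains an elementary abelian group of order $q$. So $q^{\ell/4}\le2^n$. Finally, $k(S)\le q^{O(\ell)}$ by \cite{LP}.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $E$ be a semisimple normal subgroup of a finite group $K$, and assume that $K$ acts trivially on $Z(\hat E)$. Let $t$ be an involution of $K$ that preserves $E$ but none of its components. Then the square of every element of $(K/E)^t$ lifts to $K^t$.
\end{lemma}
\begin{proof}
Put $\delta(g)=(g^t)^{-1}g$, and let $g\in K$ be such that $x=\delta(g)\in E$. Then $x^t=x^{-1}$, $g^t=gx^{-1}$, and $\delta(g^2)=xx^g$.

Choose a lift $\hat x\in\hat E$ of $x$. The element $y=\hat x^t\hat x$ lies in the kernel of $\hat E\to E$. So it is central and fixed by $g$, and $y^t=\hat x\hat x^t=y$. For $u=\hat x\hat x^g$ we get
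\[
u^t=(y\hat x^{-1})\,(y\hat x^{-1})^{gx^{-1}}=y^2(\hat x^g)^{-1}\hat x^{-1}=y^2u^{-1}.
\]
Thus $v=uy^{-1}$ is a lift of $\delta(g^2)$ with $v^t=v^{-1}$.

Write $\hat E=M\times t(M)$, where $M$ is the product of half of the factors. If $w$ is the $M$-coordinate of $v$, then $v=(w^t)^{-1}w$. The image $\bar w\in E$ of $w$ therefore satisfies $\delta(\bar w)=\delta(g^2)$, which means that $g^2\bar w^{-1}\in K^t$.
\end{proof}

\section{Bounds on numbers of conjugacy classes}\label{sec:count}

\begin{lemma}\label{lem:pairs}
Let $G$ have index two in a finite group $\tilde G$, and let $\cI$ be the set of elements of order two in $\tilde G\smallsetminus G$. Then
\[
|\cI/G|\le a(G)^3\qquad\text{and}\qquad|(\cI\times\cI)/G|\le k(G)\,a(G)^3.
\]
\end{lemma}
\begin{proof}
Let $\tilde P$ be a Sylow $2$-subgroup of $\tilde G$ and $P=\tilde P\cap G$. The $G$-class of $t\in\cI$ equals its $\tilde G$-class, so it meets $\tilde P$. By Lemma \ref{lem:CD}, $P$ has a characteristic abelian subgroup $A$ of index at most $a(G)^2$. For $t\in\cI\cap\tilde P$, the $A$-classes in $\cI\cap tA$ are parametrized by $H^1(\langle t\rangle,A)$. This is an elementary abelian section of $A$, so its order is at most $a(G)$. Summing over the cosets of $A$ gives the first bound.

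For the second, conjugate a pair $(t,t')$ so that $x=tt'$ is one of $k(G)$ chosen class representatives. The pair is then determined by $t$, which inverts $x$. The elements of $\tilde G\smallsetminus G$ inverting $x$ form one coset of $C_G(x)$. Apply the first bound to $C_G(x)\subset C_G(x)\langle t\rangle$.
\end{proof}

\begin{lemma}\label{lem:k}
If $G\le\GL_s(\F_2)$, then $k(G)\le2^{11s}a(G)$.
\end{lemma}
\begin{proof}
Liebeck and Pyber \cite{LP} proved that a completely reducible subgroup of $\GL_s(\F_q)$ has at most $q^{10s}$ classes. The group $G/O_2(G)$ acts faithfully on the semisimplification of $\F_2^s$. Hence
\[
k(G)\le|O_2(G)|\,k(G/O_2(G))\le2^{10s}|P|,
\]
where $P$ is a Sylow $2$-subgroup. It remains to show that $|A^2|\le2^s$ for every abelian $A\le P$. We use a variant of Thompson's replacement argument; see \cite{HPPS} for related statements.

Let $v_1,\dots,v_s$ be a basis, and put $A_0=A$ and $U_0=0$. Let $U_i$ be spanned by $U_{i-1}$ and the vectors $(g-1)v_i$ with $g\in A_{i-1}$. Let $A_i$ be the stabilizer of $v_i+U_{i-1}$ in $A_{i-1}$. By induction $A_i$ acts trivially on $U_i$, because
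\[
(h-1)(g-1)v_i=(g-1)(h-1)v_i=0\qquad(h\in A_i,\ g\in A_{i-1}).
\]
Also $[A_{i-1}:A_i]\le|U_i/U_{i-1}|$, so $[A:A_s]\le2^s$. Every $h\in A_s$ satisfies $(h-1)^2=0$, that is, $h^2=1$. Thus $|A^2|\le[A:A_s]\le2^s$.
\end{proof}

\section{The case of quasisimple groups}\label{sec:qs}

\begin{proposition}\label{prop:qs}
Let $S$ be a non-abelian finite simple group, $t$ an involution of $\hat S$, and $\varepsilon$ a quadratic character of $H=\hat S^t$. Then $\ip{\beta|_H}{\varepsilon}\le a(S)^{O(1)}$ for every $\beta\in\Irr(\hat S)$.
\end{proposition}

Most groups of Lie type are covered by Appendix \ref{app}. The two families related to Ree groups need a separate estimate.

\begin{lemma}\label{lem:ree}
Let $q\ge27$ be an odd power of $3$. Let $(G,H)$ be $(G_2(q),{}^2G_2(q))$, or let $G={}^2G_2(q)$ and let $H$ be the centralizer of an element of order two. Then every irreducible character $\beta$ of $G$ satisfies $\sum_{h\in H}|\beta(h)|=O(|H|)$.
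\end{lemma}
\begin{proof}
We always have $|\beta(h)|^2\le|C_G(h)|$. Let $s$ be semisimple, and let $b$ be the $3$-part of $|C_G(s)|$. By \cite[7.6 and \S11]{DL},
\[
\beta(s)=b^{-1}\sum_{(\bT,\lambda)}\pm\lambda(s)\ip{\beta}{R_\bT(\lambda)},
\]
where $\bT$ runs over the $b^2$ rational maximal tori containing $s$. Each torus contributes $O(1)$ to the sum, since the Weyl group has order $12$. So $\beta(s)=O(b)$.

We use the list of classes of ${}^2G_2(q)$ in \cite{War}. Its semisimple elements of order greater than two are regular, so $\beta$ is bounded on them. The other elements form ten classes.

Suppose that $G={}^2G_2(q)$, so that $H\simeq\Z/2\times\mathrm{PSL}_2(q)$. We have $\beta(1)=O(q^3)$ and $\beta(h)=O(q)$ for $h$ of order two. If $h\in H$ is not semisimple, then $|C_G(h)|\le2q^2$, so again $\beta(h)=O(q)$. The group $H$ has $O(q^2)$ elements of these two kinds, and the claim follows.

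Suppose that $G=G_2(q)$. The centralizer of $h\in H$ in the algebraic group has boundedly many components. If its dimension is $e$, then $|C_G(h)|$ and $|C_H(h)|$ are, up to bounded factors, $q^e$ and $q^{e/2}$. So $\beta(h)=O(|C_H(h)|)$, and each of the ten classes contributes $O(|H|)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:qs}]
The square of $\ip{\beta|_H}\varepsilon$ is at most $\dim\End_{\hat S}(\Ind_H^{\hat S}\varepsilon)\le|H\backslash\hat S/H|$. This is the number of orbits on pairs of conjugates of $t$ in $\hat S\rtimes\Z/2$. Projecting to $S\rtimes\Z/2$ and using Lemma \ref{lem:pairs}, we bound it by $|Z(\hat S)|^2k(S)a(S)^3$. By Lemma \ref{lem:simple}, we may therefore assume that $\hat S=\bG^F$ as in part (3) of that lemma. We may also ignore finitely many groups.

By \cite[2.5.4 and 2.5.7]{GLS}, $t$ extends to an automorphism $\phi$ of the abstract group $\bG$ such that $\phi$ commutes with $F$, one of $\phi^{\pm1}$ is a morphism, and $\phi^2\in\langle F\rangle$. After multiplying $\phi$ by a power of $F$, there are two cases.
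\begin{enumerate}
\item $\phi^2=1$. Then $\phi$ is an algebraic involution. If $F$ is a Frobenius map, apply Theorem \ref{thm:lie}.
\item $\phi^2=F$. Then $\phi$ is a Steinberg endomorphism. If it is a Frobenius map, apply Theorem \ref{thm:lie} to $\bG\times\bG$, with the Frobenius map $(x,y)\mapsto(\phi(y),\phi(x))$ and the involution exchanging the factors. The group of rational points is $\hat S$, and the exchange acts on it as $t$.
\end{enumerate}
In odd characteristic, the only Steinberg endomorphisms of a simple group that are not Frobenius maps are those defining the groups ${}^2G_2(q)$. So the remaining cases with $t\ne1$ are covered by Lemma \ref{lem:ree}.
\end{proof}

\section{Clifford theory}\label{sec:clif}

We use the following standard facts \cite[Chapters 6 and 11]{Isa76}. Let $N\lhd G$ and $\tau\in\Irr(N)$. Every element of $\Irr(G|\tau)$ is induced from the stabilizer $G_\tau$. If $G_\tau=G$, then $\tau$ extends to a projective representation $\pi$ of $G$ whose cocycle is inflated from $G/N$. In this case $\gamma\mapsto\pi\otimes\gamma$ is a bijection from the irreducible projective representations of $G/N$ with the inverse cocycle onto $\Irr(G|\tau)$.

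\subsection{Passing to subgroups and quotients}
In this subsection $(G,X,V)$ is a symmetric datum, $\rho\in\Irr(G)$ occurs in $V$, the subgroup $N\le G$ is normal in $\tilde G$, and $\tau$ is an irreducible constituent of $\rho|_N$.

Call a partition of $X_\tau$ \emph{admissible} if
\begin{itemize}
\item the parts are $N$-invariant and are permuted by $G_\tau$, and
\item for $y,y'$ in the same part $Y$, the product $yy'$ fixes $\tau$ and normalizes $Y$.
\end{itemize}
For example, the partition according to the isomorphism class of $\tau^t$ is admissible: if $y$ and $y'$ both exchange $\tau$ with $\tau'$, then $yy'$ fixes both. For a part $Y$ of an admissible partition, let $G_Y$ be generated by $N$ and the products $yy'$ with $y,y'\in Y$. Then $(G_Y,Y,V_Y)$ is a symmetric datum, with $\tilde G_Y=N\langle Y\rangle$.

\begin{lemma}\label{lem:desc}
Given an admissible partition of $X_\tau$ into $s$ parts, there are a part $Y$ and $\rho'\in\Irr(G_Y)$ such that $\rho'|_N$ is $\tau$-isotypic and
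\[
\ip V\rho\le s\,\ip{V_Y}{\rho'}.
\]
\end{lemma}
\begin{proof}
Write $\rho=\Ind_{G_\tau}^G\sigma$, where $\sigma|_N$ is $\tau$-isotypic. Let $D_Y$ be the stabilizer of a part $Y$ in $G_\tau$. By \eqref{eq:frob}, $\tau$ does not occur in $V_{X\smallsetminus X_\tau}$. Therefore
\[
\ip V\rho=\ip{V_{X_\tau}}{\sigma}_{G_\tau}=\sum_Y\ip{V_Y}{\sigma|_{D_Y}}_{D_Y},
\]
where $Y$ runs over representatives of the $G_\tau$-orbits of parts.

By Frobenius reciprocity, each constituent of $\sigma|_{D_Y}$ has dimension at least $\dim\sigma/[G_\tau:D_Y]$. So $\sigma|_{D_Y}$ has length at most $[G_\tau:D_Y]$, and these indices add up to $s$. Hence $\ip V\rho\le s\ip{V_Y}{\sigma'}$ for some $Y$ and some irreducible constituent $\sigma'$ of $\sigma|_{D_Y}$. We have $G_Y\le D_Y$. Any irreducible constituent $\rho'$ of $\sigma'|_{G_Y}$ occurs in $V_Y|_{G_Y}$ at least $\ip{V_Y}{\sigma'}$ times.
\end{proof}

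\begin{lemma}\label{lem:top}
If $\rho|_N$ is $\tau$-isotypic and $m_t(\tau)\le w$ for all $t\in X$, then
\[
\ip V\rho\le w\,a(G)^5\,k(G/N)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $\bar X$ be the image of $X$ in $\tilde G/N$. For $x\in\bar X$, let $U_x$ be the $\tau$-isotypic part of $\bigoplus_{t\mapsto x}V_t$. By \eqref{eq:frob} and Lemma \ref{lem:pairs}, $U_x$ contains $\tau$ at most $w\,a(G)^3$ times. The sum $U=\bigoplus U_x$ is $G$-invariant and contains every copy of $\rho$ in $V$. The group $G/N$ acts on
\[
\End_N(U)=\bigoplus_{x,x'\in\bar X}\Hom_N(U_x,U_{x'})
\]
and permutes the summands. Using Lemma \ref{lem:pairs} again, we get
\[
\ip V\rho^2\le\dim\End_G(U)\le|(\bar X\times\bar X)/G|\cdot w^2a(G)^6\le k(G/N)\,w^2a(G)^9.\qedhere
\]
\end{proof}

\subsection{Semisimple layers}
\begin{lemma}\label{lem:ss}
Let $\Omega\lhd N$ have odd order, and let $\tau_0\in\Irr(\Omega)$ be $N$-invariant. Suppose that $N/\Omega=E\bar K$, where $E$ is semisimple and commutes with $\bar K$. Let $K\le N$ be the preimage of $\bar K$.
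\begin{enumerate}
\item There is an injection
\[
\Irr(N|\tau_0)\to\Irr(\hat E)\times\Irr(K|\tau_0),\qquad\eta\mapsto(\beta,\sigma),
\]
compatible with isomorphisms and with duality, such that $\eta|_K$ is $\sigma$-isotypic. We call $(\beta,\sigma)$ the \emph{parameter} of $\eta$.
\item Let $t$ be an involution of $N$ preserving $\Omega$, $E$ and $\bar K$, with $\tau_0^{\Omega^t}\ne0$. Let $\chi$ be a quadratic character of $N^t$. Then there is a quadratic character $\varepsilon$ of $\hat E^t$ such that
\[
\ip{\eta|_{N^t}}{\chi}\le\ip{\beta|_{\hat E^t}}{\varepsilon}\cdot\ip{\sigma|_{K^t}}{\chi|_{K^t}}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\hat N$ be the pullback of $N\to N/\Omega$ along $\hat E\times\bar K\to N/\Omega$. It maps onto $N$, and it is an extension of $\hat E\times\bar K$ by $\Omega$. The preimage of $\bar K$ in it is $K$. Let $\hat L$ be the preimage of $\hat E$.

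Since $H_1(\hat E,\Z)=H_2(\hat E,\Z)=0$, inflation identifies $H^2(\bar K,\C^\times)$ with $H^2(\hat E\times\bar K,\C^\times)$. So $\tau_0$ has a projective extension $\pi$ to $\hat N$ whose cocycle is inflated from a normalized cocycle of $\bar K$. Then $\hat\tau_0=\pi|_{\hat L}$ is an ordinary representation. It is the only extension of $\tau_0$ to $\hat L$, because $\hat E$ is perfect.

The pullback of $\eta$ to $\hat N$ is $\pi\otimes(\beta\boxtimes\gamma)$, where $\beta\in\Irr(\hat E)$ and $\gamma$ is an irreducible projective representation of $\bar K$. Put $\sigma=\pi|_K\otimes\gamma$. The pair $(\beta,\sigma)$ determines $\eta$. It is canonical, since $\hat\tau_0\otimes\beta$ and $\sigma$ are the unique constituents of $\eta$ on $\hat L$ and on $K$.

(2) The involution $t$ lifts to $\hat N$, and $\hat N^t/\Omega^t=\hat E^t\times\bar K^t$ by Lemma \ref{lem:odd}. By the same lemma, $\hat\tau_0^{\,\Omega^t}$ is a line and $\tau_0^t\simeq\tau_0^*$. Let $\varepsilon_0$ be the character of $\hat E^t$ on this line. Uniqueness of the extension gives $\hat\tau_0^{\,t}\simeq\hat\tau_0^{\,*}$. Comparing the $\Omega^t$-fixed lines of the two sides gives $\varepsilon_0=\varepsilon_0^{-1}$.

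As a representation of $\hat E^t\times\bar K^t$, we have
\[
\eta^{\Omega^t}=(\varepsilon_0\otimes\beta)\boxtimes\sigma^{\Omega^t}.
\]
The pullback of $\chi$ to $\hat N^t$ is trivial on the odd order group $\Omega^t$, so it has the form $\chi_1\boxtimes\chi_2$. Pulling back along $\hat N^t\to N^t$ can only increase the multiplicity. The claim follows with $\varepsilon=\varepsilon_0\chi_1$.
\end{proof}

\begin{corollary}\label{cor:free}
In Lemma \ref{lem:ss}(2), suppose that $\bar K=1$ and that $t$ preserves no component of $E$. If $\ip{\eta|_{N^t}}\chi\ne0$, then $\ip{\eta|_{N^t}}\chi=1$ and $\eta^t\simeq\eta^*$.
\end{corollary}
\begin{proof}
We can identify $\hat E$ with $M\times M$ so that $t$ exchanges the factors. The diagonal $\hat E^t$ is perfect, so $\varepsilon=1$. By Schur's lemma, $\ip{\beta|_{\hat E^t}}1\le1$, with equality only if $\beta^t\simeq\beta^*$. Since $\sigma=\tau_0$, the claim follows from Lemmas \ref{lem:ss} and \ref{lem:odd}.
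\end{proof}

\subsection{Abelian layers}
\begin{lemma}\label{lem:ab}
Suppose that we are given
\begin{itemize}
\item finite groups $L\lhd K$ such that $A=K/L$ is abelian and generated by $s$ elements,
\item an involution $t$ of $K$ preserving $L$, such that the image $B$ of $K^t$ in $A$ contains $(A^t)^2$,
\item a quadratic character $\chi$ of $K^t$,
\item a $K$-invariant $\tau\in\Irr(L)$ with $\tau^t\simeq\tau^*$ and $\ip{\tau|_{L^t}}{\chi|_{L^t}}=1$.
\end{itemize}
Then $\ip{\sigma|_{K^t}}\chi\le4^s$ for every $\sigma\in\Irr(K|\tau)$. If this multiplicity is non-zero, then $\sigma^t$ lies in a set of at most $4^s$ representations that depends only on $\sigma$ and $L$.
\end{lemma}
\begin{proof}
Write $\sigma=\pi\otimes\gamma$, where $\pi$ is a projective extension of $\tau$. Define an alternating pairing $\omega$ on $A$ by $\gamma(x)\gamma(y)=\omega(x,y)\gamma(y)\gamma(x)$. Let $R$ be its radical and $\bar A=A/R$. Then $\gamma(x)$ is scalar for $x\in R$ and has trace zero otherwise, so $\dim\gamma=|\bar A|^{1/2}$. The elements of $\Irr(K|\tau)$ are the twists $\sigma\otimes\lambda$ by characters of $A$, and $\sigma\otimes\lambda$ depends only on $\lambda|_R$.

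Both $\pi^t$ and $\pi^*$ are projective extensions of $\tau^*$, so their cocycles on $A$ are cohomologous. Hence $\omega(x^t,y^t)=\omega(x,y)^{-1}$, and $t$ preserves $R$.

The group $B$ acts on $U=\Hom_{L^t}(\chi,\sigma)=\Hom_{L^t}(\chi,\tau)\otimes\gamma$, and each $b\in B$ acts by a scalar multiple of $\gamma(b)$. We have $\ip{\sigma|_{K^t}}\chi=\dim U^B$. Assume that this is non-zero. Then $B\cap R$ acts trivially on $U$. Averaging the character of $U$ gives
\[
\dim U^B=|\bar A|^{1/2}/|\bar B|,
\]
where $\bar B$ is the image of $B$ in $\bar A$.

Let $M=\{xx^t:x\in\bar A\}$. Since $\omega(xx^t,y)=\omega(x,y(y^t)^{-1})$, the annihilator of $M$ is $\bar A^t$. So $|\bar A|=|M|\,|\bar A^t|$. The inclusions $(\bar A^t)^2\subset M$ and $M^2\subset\bar B$ give $|\bar A^t|\le2^s|M|$ and $|M|\le2^s|\bar B|$. Therefore $\dim U^B\le2^{3s/2}\le4^s$.

For the second claim, $\sigma'=(\sigma^t)^*$ lies over $\tau$, so $\sigma'\simeq\sigma\otimes\lambda$ for some $\lambda$. As $\chi$ is quadratic, $\sigma'|_{K^t}$ also contains $\chi$. Thus $B\cap R$ acts trivially on $U\otimes\lambda$, and $\lambda$ is trivial on $B\cap R$. Applying $\sigma\mapsto(\sigma^t)^*$ twice gives $\sigma\simeq\sigma\otimes\lambda(\lambda^t)^{-1}$, so $\lambda^t=\lambda$ on $R$. For $x\in R$ we have $(xx^t)^2\in B\cap R$, and hence $\lambda(x)^4=1$. This leaves at most $4^s$ possibilities for $\lambda|_R$, and they do not depend on $t$ or $\chi$.
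\end{proof}

\section{Proof of the main theorem}\label{sec:pf}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n=\log_2a(G)$. If $n=0$, then $|G|$ is odd, and the claim follows from Lemma \ref{lem:odd} and \eqref{eq:frob}. So assume that $n\ge1$ and $\ip V\rho\ne0$. We show that $\ip V\rho\le2^{O(n)}$. The number $n$ stays fixed when $G$ is replaced by a subgroup. By Lemma \ref{lem:a}, every section $H$ of $G$ has $a(H)\le2^n$.

\medskip\noindent\textbf{Step 1: the maximal normal subgroup of odd order.}
Denote this subgroup by $\Omega$, and let $\tau_0$ be a constituent of $\rho|_\Omega$. By Lemma \ref{lem:odd}, $\tau_0^t\simeq\tau_0^*$ for all $t\in X_{\tau_0}$. So Lemma \ref{lem:desc} applies with $s=1$. Repeating this until $G$ stops decreasing, we may assume that $\rho|_\Omega$ is $\tau_0$-isotypic and that $X=X_{\tau_0}$.

From now on a bar denotes the image modulo $\Omega$. Put $Q=O_2(\bar G)$. Let $E_1,\dots,E_m$ be the subnormal quasisimple subgroups of $\bar G$, and let $E$ be their product. Then $QE$ is the generalized Fitting subgroup of $\bar G$, so its centralizer is its center \cite[Chapter 9]{Isa08}, which lies in $Q$. An element of odd order that centralizes $Q/\Phi(Q)$ centralizes $Q$. It follows that the normal subgroup $C_{\bar G}(E)\cap C_{\bar G}(Q/\Phi(Q))$ is a $2$-group, so
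\begin{equation}\label{eq:fit}
C_{\bar G}(E)\cap C_{\bar G}(Q/\Phi(Q))\le Q.
\end{equation}
Put $S_i=E_i/Z(E_i)$ and $n_i=\log_2a(S_i)$. Lemma \ref{lem:a} gives
\begin{equation}\label{eq:sum}
m\le\sum_in_i\le n\qquad\text{and}\qquad\dim_{\F_2}Q/\Phi(Q)\le n.
\end{equation}

\medskip\noindent\textbf{Step 2: the components.}
Let $L\le G$ be the preimage of $E$, and let $\tau$ be a constituent of $\rho|_L$. The \emph{type} of $t\in X_\tau$ consists of the set $J$ of indices $i$ such that $t$ normalizes $E_i$, together with the images of $t$ in $\Out(S_i)$ for $i\in J$. By Lemma \ref{lem:simple}(2) and \eqref{eq:sum}, there are $2^{O(n)}$ types.

Given $J$, let $E_J$ be the product of the $E_i$ with $i\in J$, let $E_0$ be the product of the others, and let $L_0$ be the preimage of $E_0$. Let $(\beta_J,\tau_1)$ be the parameter of $\tau$ given by Lemma \ref{lem:ss} for the decomposition $\bar L=E_JE_0$. Thus $\beta_J\in\Irr(\hat E_J)$, and $\tau|_{L_0}$ is $\tau_1$-isotypic. If $t\in X_\tau$ has this set $J$, then $m_t(\tau_1)\ne0$. By Corollary \ref{cor:free},
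\begin{equation}\label{eq:gel}
m_t(\tau_1)=1\qquad\text{and}\qquad\tau_1^t\simeq\tau_1^*.
\end{equation}
So $\tau^t$ has parameter $(\beta_J^t,\tau_1^*)$, which depends only on the type of $t$.

Consequently, a product of two elements of the same type fixes $\tau$. It acts on $S_i$ by an inner automorphism for each $i\in J$, so conjugation by it preserves that type. The partition into types is therefore admissible. Lemma \ref{lem:desc} gives a datum $(G_1,X_1,V_1)$ with $L\le G_1\le G$, and $\rho_1\in\Irr(G_1)$, such that
\begin{itemize}
\item $\ip V\rho\le2^{O(n)}\ip{V_1}{\rho_1}$ and $\rho_1|_L$ is $\tau$-isotypic,
\item all elements of $X_1$ have the same type and satisfy \eqref{eq:gel},
\item $G_1$ acts on each $S_i$ with $i\in J$, and hence on $E_J$, by inner automorphisms.
\end{itemize}
In particular, $\tau_1$ is $G_1$-invariant, and $\bar G_1=E_JD$ with $D=C_{\bar G_1}(E_J)$.

\medskip\noindent\textbf{Step 3: construction of the abelian layer.}
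The group $\tilde G_1/\Omega$ acts on $Q/\Phi(Q)$ and on the disjoint union of the sets $Z(\hat S_i)$ with $i\notin J$. Let $B\le D$ be the subgroup acting trivially on both. It is normal in $\tilde G_1/\Omega$, contains $E_0$, and normalizes each $E_i$. By Lemma \ref{lem:simple}(1) and \eqref{eq:sum}, using permutation matrices for the second action, we get
\begin{equation}\label{eq:lin}
D/B\hookrightarrow\GL_{O(n)}(\F_2).
\end{equation}

We claim that $B/E_0$ has an abelian subgroup of index $2^{O(n)}$ that is generated by at most $2n$ elements. Consider the map $B\to\prod_{i\notin J}\Out(S_i)$. An element of its kernel, multiplied by a suitable element of $E_0$, centralizes $E$. By \eqref{eq:fit}, the kernel is $E_0(B\cap Q)$. Let $B_1\le B$ be the preimage of the product of the cyclic subgroups from Lemma \ref{lem:simple}(2). Its index is $2^{O(n)}$.

The image $Q_1$ of $B\cap Q$ in $B_1/E_0$ is a normal $2$-subgroup, and the quotient is abelian with at most $n$ generators. So $B_1/E_0$ has a normal Sylow $2$-subgroup $P_1$, with an abelian complement $H_1$ generated by at most $n$ elements. Elements of $H_1$ lift to elements of odd order in $B$, and these centralize $Q$. Thus $H_1$ centralizes $Q_1$ and $P_1/Q_1$. By coprime action, $B_1/E_0=P_1\times H_1$. The claim follows from Lemma \ref{lem:a}(1) applied to $P_1$.

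By Lemma \ref{lem:CD}, $B/E_0$ has a characteristic abelian subgroup $\bar K/E_0$ of index $2^{O(n)}$. It is generated by $O(n)$ elements, since it meets the subgroup from the claim in a subgroup of index $2^{O(n)}$. Let $K\le G_1$ be the preimage of $\bar K$, and put $N=KL$. Both groups are normal in $\tilde G_1$, and $\bar N=E_J\bar K$ with commuting factors.

The group $G_1/N$ is a quotient of $D/\bar K$, and $|B/\bar K|\le2^{O(n)}$. So \eqref{eq:lin} and Lemma \ref{lem:k} give
\begin{equation}\label{eq:k}
k(H)\le2^{O(n)}\qquad\text{for every subgroup }H\le G_1/N.
\end{equation}

\medskip\noindent\textbf{Step 4: conclusion.}
Let $\eta$ be a constituent of $\rho_1|_N$, and let $(\beta,\sigma)$ be its parameter for $\bar N=E_J\bar K$. Then $\sigma\in\Irr(K|\tau_1)$. For each $t\in X_1$, Lemma \ref{lem:ab} applies to $L_0\lhd K$ and $\tau_1$, with $s=O(n)$. Indeed, the condition on $K^t$ follows from Lemmas \ref{lem:lift} and \ref{lem:odd}(1), and the condition on $\tau_1$ is \eqref{eq:gel}. Combining it with Lemma \ref{lem:ss}(2) and Proposition \ref{prop:qs}, we obtain
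\begin{equation}\label{eq:w}
m_t(\eta)\le m_t(\sigma)\prod_{i\in J}2^{O(n_i)}\le2^{O(n)}.
\end{equation}

The parameter of $\eta^t$ is $(\beta^t,\sigma^t)$, and $\beta^t$ is the same for all $t\in X_1$. If $m_t(\eta)\ne0$, then $m_t(\sigma)\ne0$, so Lemma \ref{lem:ab} leaves $2^{O(n)}$ possibilities for $\sigma^t$. Hence the partition of $(X_1)_\eta$ according to $\eta^t$ has $2^{O(n)}$ parts.

Lemma \ref{lem:desc} now gives a datum $(G_2,X_2,V_2)$ with $N\le G_2\le G_1$, and $\rho_2\in\Irr(G_2)$, such that $\rho_2|_N$ is $\eta$-isotypic and $\ip{V_1}{\rho_1}\le2^{O(n)}\ip{V_2}{\rho_2}$. By Lemma \ref{lem:top}, \eqref{eq:k} and \eqref{eq:w}, we have $\ip{V_2}{\rho_2}\le2^{O(n)}$.
\end{proof}

\subsection{Deduction of Theorems \ref{thm:A} and \ref{thm:C} and Corollary \ref{cor:B}}\label{ssec:ded}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\tilde G=\Gamma\rtimes\Z/2$, where the generator acts by $\theta$. Let $X\simeq\Gamma/\Gamma^\theta$ be the class of this generator. Apply Theorem \ref{thm:main} to $V=\Ind_{\Gamma^\theta}^\Gamma\chi$.
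\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We may assume that $k$ is algebraically closed. Let $P$ be a finite $2$-subgroup of $\bG(k)$. It consists of semisimple elements, so it embeds in the reductive quotient of $\bG$. A finite supersolvable group of semisimple elements of a connected reductive group normalizes a maximal torus $\bT$ \cite[II.5.16]{SS}. The group $A=P\cap\bT$ is generated by $d$ elements, and $P/A$ embeds in the Weyl group. By Minkowski's bound, a finite $2$-subgroup of $\GL_d(\Z)$ has order at most $4^d$. Hence $a(P)\le8^d$.

A Sylow $2$-subgroup of $\Gamma$ embeds in $\bG(k)$, so Theorem \ref{thm:C} gives the claim with $C=8^c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Let $p$ be the residue characteristic. Choose a $\theta$-invariant open normal pro-$p$ subgroup $U\lhd K$ on which $\rho$ is trivial. By Lemma \ref{lem:odd}(1) and compactness, $K^\theta\to(K/U)^\theta$ is onto. A Sylow pro-$2$ subgroup of $K$ meets $U$ trivially and maps onto a Sylow $2$-subgroup of $K/U$. By the previous proof, $a(K/U)\le8^d$. Apply Theorem \ref{thm:C} to $K/U$.
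\end{proof}

\appendix
\section{Exponential bounds for finite groups of Lie type}\label{app}

\begin{theorem}\label{thm:lie}
Let $\bG$ be a simply connected semisimple group of rank $\ell$, with at most two simple factors, defined over a finite field of odd characteristic. Let $F$ be its Frobenius map, let $\theta$ be an algebraic involution commuting with $F$, and put $H=(\bG^F)^\theta$. Then
\[
\ip{\beta|_H}\varepsilon\le2^{O(\ell)}
\]
for every $\beta\in\Irr(\bG^F)$ and every quadratic character $\varepsilon$ of $H$.
\end{theorem}

We may assume that $\theta\ne1$. We recall the parts of Deligne--Lusztig theory that we need \cite{DL,GM}. Embed $\bG$ as the derived group of a connected reductive group $\bG_1$ with connected center. Choose $\beta_1\in\Irr(\bG_1^F)$ lying over $\beta$. Let $Y\subset Y_1$ be the cocharacter lattices of compatible $F$-stable maximal tori of $\bG$ and $\bG_1$, and let $W$ be the Weyl group. For the tori $\bT_w\subset\bT_{1,w}$ of type $w\in W$, we have compatible identifications
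\[
\bT_w^F=Y/(wF-1)Y,\qquad\bT_{1,w}^F=Y_1/(wF-1)Y_1.
\]

The Lusztig series of $\beta_1$ is given by a character $\xi_1:Y_1\to\C^\times$ of finite order. Let $W_1$ be its stabilizer in $W$. The set $Z=\{w:\xi_1\circ wF=\xi_1\}$ is a coset of $W_1$. For $w\in Z$, let $R_w$ be the Deligne--Lusztig character of $\bG_1^F$ attached to $(\bT_{1,w},\xi_1)$. Its restriction to $\bG^F$ is the Deligne--Lusztig character attached to $(\bT_w,\xi)$, where $\xi=\xi_1|_Y$. By the orthogonality relations, every $f$ in the span of the $R_w$ satisfies
\begin{equation}\label{eq:orth}
f=\frac1{|Z|}\sum_{w\in Z}\ip f{R_w}R_w,\qquad\|f\|^2=\frac1{|Z|}\sum_{w\in Z}|\ip f{R_w}|^2.
\end{equation}

The next lemma is a quantitative form of the positivity argument of \cite{She}.

\begin{lemma}\label{lem:pos}
The span of the $R_w$ contains a non-negative combination $f$ of irreducible characters with $\ip f{\beta_1}\ge1$ and $\|f\|\le2^{O(\ell)}$.
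\end{lemma}
\begin{proof}
Lusztig's Jordan decomposition \cite[Theorem 4.23]{Lus84} is a bijection from the series of $\beta_1$ to the unipotent characters of a connected reductive group of semisimple rank at most $\ell$. It matches Deligne--Lusztig characters up to sign. So it suffices to treat unipotent characters of such a group.

These characters are partitioned into families with the following properties; see \cite[4.23 and 4.26]{Lus84} or \cite[\S\S4.1--4.2]{GM}.
\begin{itemize}
\item The span of the $R_w$ has a basis, the almost characters, each member of which is supported on one family.
\item To each family $\mathcal F$ is attached a group $\mathcal G$ of order $2^{O(\ell)}$, and $|\mathcal F|\le|\mathcal G|^2$.
\item The degree polynomials $D_\psi(x)$ with $\psi\in\mathcal F$ all have the same degree. Their leading coefficients $c_\psi$ lie between $|\mathcal G|^{-1}$ and $1$.
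\end{itemize}
By definition, $D_\psi(x)=\sum_wP_w(x)\ip{R_w}\psi$ for certain polynomials $P_w$ that do not depend on $\psi$. So $\sum_\psi D_\psi(x)\psi$ lies in the span of the $R_w$ for every $x$. By the first property, so does the partial sum over the family $\mathcal F$ of $\beta_1$. Taking its leading coefficient, we see that $f=|\mathcal G|\sum_{\psi\in\mathcal F}c_\psi\psi$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:ms}
We have $\displaystyle\frac1{|Z|}\sum_{w\in Z}|\ip{R_w|_H}\varepsilon|^2\le2^{O(\ell)}$.
\end{lemma}
\begin{proof}
We use Lusztig's formula \cite[Theorem 3.3]{Lus90}, in the twisted form of Hakim and Lansky \cite[Theorem 3.11]{HL}. It expresses $\ip{R_w|_H}\varepsilon$ as a sum of signs, indexed by a set of double cosets $\bT_w^FgH$ in $\bG^F$. For each of these double cosets, the torus $g^{-1}\bT_wg$ is $\theta$-stable, and the character $h\mapsto\xi(ghg^{-1})$ of $g^{-1}\bT_w^Fg\cap H$ is the product of $\varepsilon$ and a quadratic character.

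The coset $gH$ is determined by the element $t=g\theta g^{-1}$ of $\bG^F\rtimes\langle\theta\rangle$. This element normalizes $\bT_w$, and $\xi^2$ is trivial on $xx^t$ for all $x\in\bT_w^F$. Let $\cA\subset\GL(Y)$ be the automorphism group of the root datum, and put
\[
\cI=\{\iota\in\cA:\iota^2=1,\ \xi^2\circ\iota=\xi^{-2}\}.
\]
Then $t$ acts on $Y$ by an element of $\cI$ that commutes with $wF$. The elements $t$ with a given action on $Y$ lie in one coset of $\bT_w^F$. They form at most $|H^1(\langle t\rangle,\bT_w^F)|\le2^\ell$ classes under $\bT_w^F$. Hence
\[
|\ip{R_w|_H}\varepsilon|\le2^\ell\nu(w),\qquad\text{where }\nu(w)=|\{\iota\in\cI:\iota\text{ commutes with }wF\}|.
\]
For a fixed pair $(\iota,\iota')$, the set of $w\in Z$ such that $wF$ commutes with both is empty or a coset of the stabilizer of the pair in $W_1$. Therefore
\[
\frac1{|Z|}\sum_{w\in Z}\nu(w)^2\le|(\cI\times\cI)/W_1|.
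\]

The group $\cA'=\{\alpha\in\cA:\xi^2\circ\alpha=\xi^{\pm2}\}$ contains $\cI$ and $W_1$. Lemma \ref{lem:pairs}, applied to $\cA'\times\Z/2$, gives
\[
|(\cI\times\cI)/W_1|\le[\cA':W_1]\,k(\cA')\,a(\cA')^3.
\]
By the classification of root systems, $\cA$ acts faithfully on a set of size $O(\ell)$. So its Sylow $2$-subgroups have order $2^{O(\ell)}$, and $a(\cA')\le2^{O(\ell)}$. Lemma \ref{lem:k} then gives $k(\cA')\le2^{O(\ell)}$.

It remains to bound the index. Consider the chain $W_1\le W_\xi\le W_{\xi^2}\le\cA'$, where the middle groups are stabilizers in $W$.
\begin{itemize}
\item $[\cA':W_{\xi^2}]\le2[\cA:W]\le144$.
\item $[W_{\xi^2}:W_\xi]\le2^\ell$, since $\xi^2$ has $2^\ell$ square roots.
\item For $w\in W_\xi$, the character $(\xi_1\circ w)\xi_1^{-1}$ factors through $Y_1/(Y+Y_1^W)$. This group embeds in the quotient of the coweight lattice by the coroot lattice. So $[W_\xi:W_1]\le2^\ell$.
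\end{itemize}
Thus $[\cA':W_1]\le2^{O(\ell)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lie}]
Let $f$ be as in Lemma \ref{lem:pos}. By positivity, \eqref{eq:orth}, the Cauchy--Schwarz inequality and Lemma \ref{lem:ms},
\[
\ip{\beta|_H}\varepsilon\le\ip{\beta_1|_H}\varepsilon\le\ip{f|_H}\varepsilon\le\|f\|\Big(\frac1{|Z|}\sum_{w\in Z}|\ip{R_w|_H}\varepsilon|^2\Big)^{1/2}\le2^{O(\ell)}.\qedhere
\]
\end{proof}

\end{document}
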